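# Birth and recollapse of the thin shell beyond shell-crossing singularities in effective stellar collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobula and Fazzini continued loop-inspired dust collapse past shell crossing by means of a timelike thin shell. They prescribed the shell's initial state by hand, and their numerical solution suggested that it might escape to infinity. We treat the problem analytically, with inhomogeneous dust on both sides. A first shell crossing of finite order produces exactly one absorbing shell, with no free data. No expanding shell with a vacuum exterior carries mass to infinity. A shell that is absorbing after it leaves the white hole must come to rest, and there the junction condition used so far has no continuation. We find the only condition of the same form that admits turning points. With it, we solve the initial value problem for stars with a thin atmosphere and any mass above a Planckian threshold. The shell forms, traverses the white hole, turns around, and makes a new black hole in the second asymptotic region.

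## I. Introduction

In dust collapse with corrections from loop quantum gravity, each layer of the star bounces at Planckian density [2,3]. Layers that bounce early then run into layers that are still falling, and a shell-crossing singularity (SCS) forms [4]. The fate of the star depends on how the spacetime is continued from there.

Continuations by weak solutions keep the dust time continuous across the shock [3,5], and the shock can then become spacelike. Bobula and Fazzini [1] instead joined two dust regions along a timelike thin shell that exchanges matter with them, extending the isolated shell of Ref. [6]. They integrated a toy model with a homogeneous interior and a vacuum exterior, and left two questions open. Does the first SCS determine the shell uniquely? Does the shell persist and escape to infinity?

In general relativity, shells born at an SCS were considered by Tegai [7]. Smith [8] recently proved their local existence and uniqueness and constructed maximal developments of generic collapsing clouds. Later studies of effective shells concern isolated shells [9] or shells coupled to Hawking-like radiation [10].

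Here we answer both questions in the effective theory. Section II recalls the model. Section III shows that the junction condition of Ref. [1] fails at turning points and repairs it (Theorem 1). Section IV treats the birth of the shell (Theorem 2) and its late-time fate (Theorem 3), for both the original and the repaired condition. It then gives the history of a star from regular initial data to its second collapse (Theorem 4). The two longer proofs are in the appendices.

## II. Effective dust collapse and the first shell crossing

Set $G=1$ and $\ell=\gamma\sqrt\Delta$, where $\gamma$ is the Barbero–Immirzi parameter and $\Delta$ the area gap. Label each layer by its enclosed mass $M\in(0,M_*]$. The marginally bound solution [1,4] is

$$
ds^2=-dt^2+J^2dM^2+r^2d\Omega^2,\qquad r^3=2M\Big(\ell^2+\tfrac94\theta^2\Big),\qquad \theta=t-t_B(M),\tag{1}
$$

with $J=\partial_Mr$. The bounce time $t_B$ encodes the initial data. We take it smooth and bounded, with $t_B'\ge0$. Define

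$$
y=\frac{2\ell^2M}{r^3},\qquad v=\partial_tr=\frac{6r\theta}{9\theta^2+4\ell^2},\qquad \lambda=4\pi r^2\rho .
$$

Then

$$
v^2=\frac{2M}{r}(1-y)=:1-F(M,r),\qquad \frac1\lambda=J=\frac{r}{3M}-t_B'v,\tag{2}
$$

$$
F_r=\frac{2M}{r^2}(1-4y),\qquad F_M=\frac2r(2y-1).\tag{3}
$$

The vacuum outside the star is the maximal extension [11] of the static metric with lapse squared $F(M_*,r)$. If $M_*\ge2\ell$, then $F=1-\frac7{16}(2M_*/\ell)^{2/3}<0$ at $y=1/8$. There are then two horizons $r_{\rm in}<r_{\rm out}$, and $y<1/8$ for $r\ge r_{\rm out}$.

Put $k=Mt_B'$. Where $k>2\ell/3$, the function $J$ first vanishes at

$$
t_c(M)=t_B+k-\sqrt{k^2-4\ell^2/9}.\tag{4}
$$

At that time $0<\theta<2\ell/3$, so $v>0$ and $y>1/2$. A *first SCS of order $n$* is an interior point $M_c$ of $\{k>2\ell/3\}$ where

$$
t_c(M)=t_0+a(M-M_c)^{2n}+O(|M-M_c|^{2n+1}),\qquad a>0.\tag{5}
$$

## III. Junction conditions with dust on both sides

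### A. Equations of the shell

We adopt the prescription of Ref. [1]. On each side the geometry is the solution (1) fixed by the initial data, and layers may end on the shell or emerge from it.

Let the shell have proper time $\tau$ and radius $R$. It meets the layer $M_\pm$ at dust time $T_\pm$, where $+$ denotes the outside. Let $\eta_\pm$ be its rapidity relative to that layer, with $c_\pm=\cosh\eta_\pm$ and $s_\pm=\sinh\eta_\pm$. Continuity of the induced metric means that $R=r(M_\pm,T_\pm)$ and, on each side,

$$
\dot T=c,\qquad \dot M=\lambda s,\qquad \dot R=vc+s .\tag{6}
$$

The outward normal derivative of $r$ is $\beta=c+vs$. It obeys

$$
\beta\pm\dot R=(1\pm v)e^{\pm\eta},\qquad \beta^2=\dot R^2+F,\qquad \beta c-\dot Rs=1.\tag{7}
$$

We call the shell *absorbing* if $\eta_-\le0\le\eta_+$. Since $c-1=|s|\tanh(|\eta|/2)$, we have

$$
v>0,\quad \eta\le0,\quad \dot R>0\quad\Longrightarrow\quad \tanh|\eta|<v,\quad \beta\le1.\tag{8}
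$$

Energy conservation for the rest mass $m=4\pi R^2\sigma$ reads [1]

$$
\dot m=c_+\dot M_+-c_-\dot M_- .\tag{9}
$$

Write $w=M_+-M_-$ for the gravitational mass of the shell. We consider junction conditions

$$
w=\tfrac12\,\mu(m,R)\,(\beta_++\beta_-),\tag{10}
$$

and in particular

$$
\text{(L0)}\quad\mu=m,\qquad\qquad\text{(L1)}\quad\mu=\frac{R^2}{\ell}\tanh\frac{\ell m}{R^2}.
$$

Condition (L0) is that of Refs. [1,6]. Both reduce to Israel's condition as $\ell\to0$. A solution always has $m,w,J_\pm>0$. For a vacuum exterior, $M_+=M_*$ and $\lambda_+=0$.

With $g=1-y_+-y_-$ we have $F_+-F_-=-2wg/R$. Equations (7) and (10) therefore give

$$
\beta_\pm=\frac w\mu\mp\frac{\mu g}{2R},\qquad \dot R^2=U(R,M_\pm,m):=\beta_\pm^2-F_\pm .\tag{11}
$$

The *binding energy* $B=m-w$ satisfies

$$
\dot B=(c_+-1)\dot M_+-(c_--1)\dot M_- .\tag{12}
$$

Absorption is inelastic and increases $B$. This is the mechanism behind the recollapse.

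### B. Turning points

Vary (10) at fixed $R$, using $2\beta_\pm d\beta_\pm=dU+F_M^\pm dM_\pm$. From (3) and (11),

$$
\beta_\pm\mp\tfrac14\mu F_M^\pm=Nw/\mu,\qquad N:=1-\ell^2\mu^2/R^4 .
$$

Hence

$$
\tfrac12\mu\,dU=N(\beta_-dM_+-\beta_+dM_-)-\beta_+\beta_-\,d\mu .\tag{13}
$$

Inserting (9) and $1=\beta c-\dot Rs$ gives, along any solution,

$$
\dot U=2\dot R\,\mathcal A+\frac{2\beta_+\beta_-}{\mu}(N-\partial_m\mu)\,\dot m,\qquad
\mathcal A=\frac{U_R}{2}+\frac N\mu\big(\beta_+\lambda_-s_-^2-\beta_-\lambda_+s_+^2\big).\tag{14}
$$

**Theorem 1.** *A $C^1$ solution can pass through a point with $\dot R=0$ and $\beta_+\beta_-\dot m\ne0$ only if $\partial_m\mu=N$ there. Condition (L0) violates this for every $m>0$. The only $\mu$ with $\mu(0,R)=0$ that satisfies it identically is (L1).*

*Proof.* At such a point $U=\dot R^2$ has a minimum, so $\dot U=0$ in (14). Integrating $\partial_m\mu=1-\ell^2\mu^2/R^4$ from $\mu=0$ gives (L1). ∎

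For (L1) we take $\ddot R=\mathcal A$ as the equation of motion. It is equivalent to (11) where $\dot R\neq0$. Together with (9) and the first two equations in (6), it forms a smooth system wherever $m,w,J_\pm>0$. Here $\eta_\pm$ is computed from the first relation in (7), with a sign for which $1\pm v\ne0$. The constraints $\dot R^2-U$ and $R-r(M_\pm,T_\pm)$ obey linear homogeneous equations, so they are preserved. Solutions thus continue uniquely through horizons and turning points. For (L0) the system is smooth where $\dot R\neq0$.

Condition (L1) describes a stack of infinitesimal comoving shells. Let $\nu\in[0,m]$ count rest mass through the stack, and solve the linear problem

$$
\frac{dM}{d\nu}=\beta,\qquad \frac{d\beta}{d\nu}=\frac{F_M}{2}=\frac{2y-1}{R},\qquad M(0)=M_-,\quad M(m)=M_+ .\tag{15}
$$

The quantity $\beta^2-F$ is constant in $\nu$, and $\beta''=(2\ell/R^2)^2\beta$. Integrating $\beta$ over $[0,m]$ gives exactly (10) with (L1). So the end values of $\beta$ are $\beta_\pm$, and its mean is $w/m$. Condition (L0) is the trapezoidal approximation to this integral.

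If $\beta_\pm>0$, then $\beta>0$ throughout and $m=\int_{M_-}^{M_+}(U+F)^{-1/2}dM$. Let $I=\int\beta^{-3}dM$, and let $\langle\cdot\rangle$ be the average with weight $\beta^{-3}dM$. Differentiating the formula for $m$ gives $U_R=-\langle F_r\rangle$ and, by comparison with (13), $1/I=N\beta_+\beta_-/\mu$. Therefore

$$
\ddot R=\frac1I\left(\frac{\lambda_-s_-^2}{\beta_-}-\frac{\lambda_+s_+^2}{\beta_+}\right)-\frac12\langle F_r\rangle .\tag{16}
$$

Junction conditions of this integral type are known in quasi-topological gravity [12]. Theorem 1 shows that matter exchange forces one in the present model.

## IV. Evolution of the shell

### A. Birth at the first SCS

**Theorem 2.** *Assume (L0) or (L1). At a first SCS of order $n$ there is, for small $\tau>0$, exactly one absorbing shell with $(T_\pm,M_\pm,m)\to(t_0,M_c,0)$ as $\tau\to0$. It has $\dot R>0$, $\eta_-<0<\eta_+$, $T_\pm<t_c(M_\pm)$, and*

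$$
m\sim2\left(\frac{(2n+1)\tau}{a}\right)^{1/2n}.
$$

The proof is in Appendix A. No initial velocity or rate of approach is assumed.

### B. Late times

In this subsection the exterior is vacuum, and we omit the minus sign on $\eta,c,s,v,\lambda,T$.

**Theorem 3.** *Assume (L0) or (L1).*

*(a) For any interior, a shell with $\dot R>0$ and $R\to\infty$ has $\eta>0$ at all late times, and $w\to0$.*

*(b) Let $M_*\ge2\ell$ and let the interior be homogeneous. Suppose that at one instant $R>r_{\rm out}$, $\beta_+>0$, $\dot R>0$ and $\eta\le0$. Then $B$ has a positive value $B_0$ at that instant. While $R>r_{\rm out}$ the shell keeps absorbing, and*

$$
R<2M_*\left(1+M_*/B_0\right).\tag{17}
$$

*Under (L0), $\dot R\to0$ and $\ddot R\to-\infty$ in finite proper time, and there is no $C^1$ continuation. Under (L1), the shell turns around and crosses $r_{\rm out}$ inward, into a trapped region, in finite proper time.*

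*Proof.* At a zero of $\eta$ with $v>0$ we have $\beta_-=1$, $\dot R=v$ and $\dot M_-=\dot m=0$. Comparing $\dot\beta_-=v\dot\eta$ with $\dot\beta_-=\dot R\,\partial_R\beta_-$ gives

$$
\dot\eta=\partial_R\beta_-=-\frac{\mu}{2R^2}(1-4y_+-4y_-)+\Big(\frac g{2R}-\frac w{\mu^2}\Big)\partial_R\mu .\tag{18}
$$

(a) At large $R$ we have $v>0$ and $v\to0$. The last term of (18) is absent for (L0). For (L1), $\beta_-=1$ implies $\mu=O(R)$, so $R\,\partial_R\mu=O(\mu^3/R^4)$ and that term is $o(\mu/R^2)$. Thus $\dot\eta<0$ at every late zero, and $\eta$ eventually has a fixed sign.

Suppose $\eta<0$. By (8), $w/m\le w/\mu<\beta_-\le1$, so $B$ is positive, and it increases. Also $dm/dw=c$ is bounded, so $w$ and $m$ have finite limits. Then $\beta_-\to w_\infty/m_\infty<1$. This contradicts $\beta_-^2\ge F_-\to1$.

So $\eta>0$, and $w,m,B$ decrease. Suppose $w_\infty>0$. Since $\beta_->1$, we need $B_\infty\le0$. If $B_\infty<0$, then $\liminf\beta_->1$, so $\eta$ is bounded away from zero. If $B_\infty=0$, then $B\ge0$ and

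$$
(c-1)+vs=\frac m{2R}-\frac Bm+O(R^{-4}).
$$

This gives $c-1=O(1/R)$, hence $B=\int_R^\infty(c-1)\,dM_-=o(1/R)$. The same equation then gives $\eta\gtrsim R^{-1/2}\gtrsim v$. In both cases, using $\lambda\ge3M_-/R$,

$$
\frac{dM_-}{dR}=\frac{\lambda\tanh\eta}{v+\tanh\eta}\gtrsim\frac1R ,
$$

which contradicts $M_-\le M_*$.

(b) For $R>r_{\rm out}$ we have $y_\pm<1/8$ and $F_+>0$. So $\beta_+$ stays positive, and $\beta_+<w/m<\beta_-$ by (11) or (15). At the initial instant $v>0$, and (8) gives $B_0>0$.

At a zero of $\eta$, expression (18) is negative. For (L0) this is immediate. For (L1) it equals $\frac12(F_r^--\langle F_r\rangle)$, and $F_r$ increases with $M$ when $y<1/8$. Hence $\eta<0$ from then on and $B\ge B_0$. The inequalities

$$
1-\frac{2M_*}R<\beta_+^2<\frac wm\le\frac{M_*}{M_*+B_0}
$$

give (17).

Next, $1-v^2=F_-\ge2wg/R$ is bounded below and $|\dot R|<\beta_-$. By (7) and (11), $e^{|\eta|}\lesssim\beta_-\lesssim1+m$. Since $dm/dw=c$ and $w\le M_*$, Gronwall's inequality bounds $m$ and $\eta$. The solution therefore continues until $R=r_{\rm out}$ or, for (L0), until $\dot R=0$.

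Suppose this never happens. Then $T\to\infty$ with $R$ bounded, so $M_-\to0$ and $\lambda=3M_-/R\to0$.

For (L0), $U_R/2=\beta_-\partial_R\beta_--F_r^-/2$ is eventually below a negative constant, by the formula for $\partial_R\beta_-$ in (18). The $\dot m$ term in (14) is negative.

For (L1), $F_r\ge M/R^2$ and the weight $\beta^{-3}$ increases with $M$, so $\langle F_r\rangle\ge M_*/2R^2$.

In either case $\ddot R$ is eventually below a negative constant, which is impossible.

Under (L0), the endpoint has $M_->0$ and $\tanh|\eta|=v>0$, so $\dot m>0$. Then (14) gives $2\dot R\ddot R\to-2\ell^2\beta_+\beta_-m\dot m/R^4<0$, and Theorem 1 excludes a continuation.

Under (L1), suppose the shell arrived at $r_{\rm out}$ with $\dot R=0$. Then $\beta_+=0$ and $\ddot R=U_R/2<0$ there, which is incompatible with arrival from above. So $\dot R<0$. The advanced null time has finite derivative $1/(\beta_+-\dot R)$, and the shell crosses the future horizon. ∎

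### C. From regular data to the second black hole

Use units with $\ell=1$. We say that a star has a *$(K,\delta)$-atmosphere* if:

1. $t_B=0$ on $(0,M_0]$, so the core is homogeneous.
2. The set $\{k>2/3\}$ is an interval ending at $M_*$, on which the only critical point of $t_c$ is a first SCS $M_c$ of finite order.
3. $t_c(M_*)\le\delta$ and $\delta^2/K\le M_*-M_c<M_*-M_0\le K\delta^2$.

Such stars exist for fixed $K$ and arbitrarily small $\delta$. Take $k=\Lambda\ln(M/M_1)$ where $k\ge1/2$, joined smoothly and monotonically to zero over a mass interval $O(1/\Lambda)$. By (4), $t_c'$ has the sign of

$$
\frac{k\sqrt{k^2-4/9}}{k-\sqrt{k^2-4/9}}-\Lambda .
$$

This expression increases with $k$ and has one simple zero $k_c\asymp\Lambda^{1/3}$. Choosing $M_1$ so that $k(M_*)=2k_c$ gives conditions 1–3 with $\delta\asymp\Lambda^{-1/3}$.

**Theorem 4.** *Assume (L1), and fix $M_*\ge2$ and $K$. There are $\delta_0,C>0$ such that, for every star with a $(K,\delta)$-atmosphere and $\delta<\delta_0$, the shell of Theorem 2 continues uniquely as follows.*

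1. *It absorbs all layers outside it by the time $T_-=2\delta$, while $R<r_{\rm in}$.*
2. *It crosses the inner and outer white-hole horizons into the second asymptotic region.*
3. *It reaches a maximum radius of at most $C\delta^{-4}$.*
4. *It crosses $r_{\rm out}$ inward after a finite proper time.*

*Throughout, the shell is timelike, the induced metric is continuous, and no further SCS occurs.*

The proof is in Appendix B.

### D. Comparison with earlier work

The initial shell velocity that is free in Ref. [1] is fixed by Theorem 2. That theorem is the effective counterpart of Smith's local theorem [8], which also covers minima of finite order. Our proof shares his strategy of reduction to a regular singular point. The effective junction conditions and the outgoing, post-bounce motion lie outside his setting. Theorems 1, 3 and 4 address the effective dynamics and are not contained in his results.

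The run in Ref. [1] has $M_*>2\ell$ and $\beta_+>0$. It is reported to reach radii well beyond $r_{\rm out}$, expanding with a small negative relative velocity. These are the hypotheses of Theorem 3(b). A shell in that state does not escape, and under the equations of Ref. [1] its evolution ends in finite proper time.

The outcome also differs from the effective Oppenheimer–Snyder star [11], which has no shell and expands forever. By Theorem 4, atmospheres of arbitrarily small mass reverse that expansion.

## V. Conclusions

The first shell crossing determines the absorbing shell that follows it. For a star with a thin atmosphere, the inelastic collisions that build the shell also bind it. The star then stays outside the horizon in the second asymptotic region for only a finite proper time. Following it through the turnaround requires replacing $m$ by $(R^2/\ell)\tanh(\ell m/R^2)$ in the junction condition.

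These results have the following limits.

- Condition (L1) is singled out by consistency within the family (10). We have not derived it from a polymerized Hamiltonian.
- Uniqueness after the absorbing stage holds within the prescription of Ref. [1], in which released layers resume their original trajectories. Beyond the Cauchy horizon we use the analytic vacuum extension, whose stability we do not address.
- Theorem 4 concerns thin atmospheres, and $\delta_0$ is not explicit. It does not follow the second collapse into the Planck regime.

## Appendix A: Proof of Theorem 2

**Local geometry.** Near the SCS, $v=V(M,r):=\sqrt{1-F}>0$. Let $\Theta(M,R)$ be the time at which layer $M$ passes radius $R$ outward, so that $\Theta_R=1/V$ and $\Theta_M=-J/V$. Denote values at the SCS by $R_c,v_c,y_c$, and put

$$
\kappa=\frac{2y_c-1}{2R_cv_c}>0 .
$$

The function $J$ vanishes on the curve $R=r_c(M):=r(M,t_c(M))$. There $r_c'=vt_c'$, so $r_c=R_c+A(M-M_c)^{2n}+\dots$ with $A=av_c$. At the SCS, $\partial_RJ=V_M/V=-2\kappa/v_c$. Hence

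$$
J=\Gamma(M,R)\,\big(r_c(M)-R\big),\qquad\Gamma(M_c,R_c)=2\kappa/v_c,\tag{A1}
$$

with $\Gamma$ smooth. Introduce $\xi,\zeta,h$ by

$$
\bar M:=\tfrac12(M_++M_-)=M_c+w\xi,\qquad z:=R-R_c=Aw^{2n}\zeta,\qquad B=\kappa v_cw^2h .
$$

**Every absorbing shell has the same limit.** For such a shell, $\dot R\ge v_+>0$, $|\xi|\le1/2$, and $\beta_-\le1\le\beta_+$ by (8). Since $\beta_+-\beta_-=-\mu g/R$ is positive and $O(m)$, we get $\beta_\pm=1+O(m)$, $w\sim m$, $\dot w>0$ and $\eta_\pm=O(w)$.

Equation (12) then gives $B=O(w^3)$, so $h\to0$. Now $w/\mu=1+O(w^2)$, $v_+-v_-=O(w)$ and $\eta=(\beta-1)/v+O(w^2)$. Together with (11), these give $\eta_++\eta_-=O(w^2)$.

Consider the following two quantities, modelled on the equal-area rule for Burgers shocks:

$$
P=T_+-T_-=\int_{M_-}^{M_+}\Theta_M\,dM,
$$

$$
Q=\int_{M_-}^{M_+}\Theta\,dM-\frac w2(T_++T_-)=-\int_{M_-}^{M_+}(M-\bar M)\,\Theta_M\,dM .
$$

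We have $dT_\pm/dR=c_\pm/\dot R=1/v_\pm-\eta_\pm/v_\pm^2+O(w^2)$. Thus $dP/dR=(c_+-c_-)/\dot R=O(w^2)$, and

$$
\frac{dQ}{dR}=\int\frac{dM}V-\frac w2\frac{d(T_++T_-)}{dR}+P\frac{d\bar M}{dR}=O(w^3)+P\frac{d\bar M}{dR}.
$$

Since $w$ increases and $|d\bar M|\le dw/2$, it follows that $P=O(w^2z)$ and $Q=O(w^3z)$. Substituting (A1) with $M=\bar M+wu$ gives

$$
\int_{-1/2}^{1/2}u^p\big[\zeta-(\xi+u)^{2n}\big]du=O(w)(1+\zeta),\qquad p=0,1 .
$$

The case $p=0$ bounds $\zeta$. The case $p=1$ forces $\xi\to0$, because $\int u(\xi+u)^{2n}du$ vanishes only at $\xi=0$. Then $p=0$ gives $\zeta\to\zeta_0=4^{-n}/(2n+1)$.

**There is exactly one solution with this limit.** With $D=s_+J_--s_-J_+$, the equations are (12) and

$$
\frac{dM_\pm}{dw}=\frac{s_\pm J_\mp}D,\qquad\frac{dR}{dw}=\frac{\dot RJ_+J_-}D .
$$

For both junction conditions, (11) and (A1) give

$$
s_\pm=\pm\kappa w\,[1\mp h+O(w)],\qquad J_\pm=\frac{2\kappa A}{v_c}w^{2n}[j_\pm+O(w)],\qquad j_\pm=(\xi\pm\tfrac12)^{2n}-\zeta .
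$$

The brackets are smooth in $(w,\xi,\zeta,h)$. With $d=(1-h)j_-+(1+h)j_+$, the system becomes

$$
\begin{aligned}
w\xi'&=-\xi+\frac{(1-h)j_--(1+h)j_+}{2d}+O(w),\\
w\zeta'&=-2n\zeta+\frac{2j_+j_-}{d}+O(w),\\
wh'&=-2h+O(w).
\end{aligned}
$$

At $w=0$ it has the fixed point $(0,\zeta_0,0)$, where $j_\pm=2n\zeta_0>0$. The linearization $-\mathsf L$ is triangular, with eigenvalues $-(2n+2)$, $-(2n+1)$ and $-2$.

Write the system as $wX'=-\mathsf LX+\mathcal G(w,X)$, where $X$ is the deviation from the fixed point. Solutions with $X\to0$ are exactly the solutions with $X\to 0$ of

$$
X(w)=\int_0^1x^{\mathsf L-1}\,\mathcal G\big(xw,X(xw)\big)\,dx .
$$

Since $\mathcal G$ and $\partial_X\mathcal G$ vanish at the origin, the right side is a contraction on a small ball of continuous functions on a short interval. Its unique fixed point has $X=O(w)$.

Setting $T_\pm=\Theta(M_\pm,R)$ and $d\tau=dR/\dot R$ recovers (6) and (9). The stated signs follow from the expansions of $s_\pm$ and $J_\pm$. Finally, $v_c\tau\sim A\zeta_0w^{2n}$ gives the growth of $m$. ∎

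## Appendix B: Proof of Theorem 4

Implicit constants depend only on $M_*$ and $K$. Set $t_c=\infty$ where $k\le2/3$. Choose $t_1$ so small that $0<\theta\le t_1$ implies $y\ge9/10$ and $v\le1/2$ for all $M\le M_*$.

### 1. Absorption of the atmosphere

We claim that the solution exists until $T_-=t_1$, with

$$
\dot R>0,\quad\eta_-<0,\quad T_-<t_c(M_-),\qquad\text{and, while }M_+<M_*,\quad\eta_+>0,\quad T_+<t_c(M_+).\tag{B1}
$$

These inequalities hold initially by Theorem 2. While they hold, $0<\theta_-\le T_-$ and $9/10\le y_-\le y_+\le1$. Throughout the stack $F\ge F_-\ge3/4$, so $\beta$ stays positive.

By (8), $\tanh|\eta_-|<v_-\le1/2$ and $\beta_-\le1$, so $\dot R\le v_-$. Also $|v_+|\le v_-$, so (7) bounds $\eta_+$.

Equation (15) gives $d\beta/d\nu\ge4/5R$. Since $B\ge0$, the mean of $\beta$ is at most one. Therefore

$$
v_-|s_-|\ge1-\beta_-\ge\frac{2w}{5R}.\tag{B2}
$$

The variables $T_\pm,M_\pm,R,m$ are monotone and bounded. They therefore have limits at a first time where (B1) might fail, and so do $\dot R$ and $\eta_\pm$. We exclude each failure in turn.

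*(i) $\eta_-\to0$.* This contradicts (B2).

*(ii) $t_c(M_-)-T_-\to0$.* Then $\lambda_-\to\infty$. The derivative of this positive quantity is $t_c'\lambda_-s_--c_-$. It tends to $+\infty$, because $t_c'<0$ for $M<M_c$. This is a contradiction.

*(iii) $\dot R\to0$.* In the limit $v_+=-\tanh\eta_+\le0$. By (2), $\lambda_+\le3M_+/R$ and $\lambda_-\ge3M_-/R$. On each side $s^2/\beta=v^2(1-v^2)^{-3/2}$. At fixed $R$, both $v^2\propto y(1-y)$ and $Mv^2\propto y^2(1-y)$ decrease for $y>2/3$. So the first term of (16) is nonnegative, as it also is when $\lambda_+=0$. Since $F_r<0$, we get $\ddot R>0$, a contradiction.

*(iv) $\eta_+\to0$.* Then $v_+\to\dot R>0$, so $\beta_+\to1$ from above. By (7) and (16),

$$
\beta_+\dot\beta_+=\lambda_+s_+\Big(\frac{F_M^+}2-\frac{\dot Rs_+}{I\beta_+}\Big)+\frac{\dot R}I\left[\frac{\lambda_-s_-^2}{\beta_-}+\int\frac{F_r^+-F_r}{2\beta^3}\,dM\right].
$$

The first term is positive for small $s_+$, however large $\lambda_+$ is. In the stack $|F_{rM}|\le14/R^2$ and $F_M\ge8/5R$. In the limit $\beta_+=1$ this gives

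$$
F_r^+-F_r\ge-\frac{35}{4R}(1-\beta^2),\qquad dM\le\frac{5R}4\beta\,d\beta .
$$

By (B2) and $v_-^2\le M_-/5R$, the integral is at least

$$
-\frac{6(1-\beta_-)^2}{\beta_-}\ge-\frac{6M_-}{5R}\,\frac{s_-^2}{\beta_-}.
$$

Since $\lambda_-\ge3M_-/R$, the square bracket has a positive limit. So $\beta_+$ is increasing, a contradiction.

*(v) $t_c(M_+)-T_+\to0$.* Argue as in (ii), using $s_+>0$ and $t_c'>0$.

This proves the claim. While $M_+<M_*$ we have $T_+\le\delta$, and $c_-<2$ gives $T_-\le2\delta$. So the exterior becomes vacuum by $T_-=2\delta$. At that moment $F_+>0$ and $y_+\ge9/10$, hence $R<r_{\rm in}$. From now on we omit the minus signs.

For $2\delta\le T\le t_1$ we have $v\lesssim T$, so (B2) gives $dw/dT\ge\epsilon w/T$ for some constant $\epsilon>0$. Also $w\le M_*(1-y_-)$. Hence

$$
\frac{\delta^2}K\Big(\frac T{2\delta}\Big)^{\epsilon}\le w\lesssim T^2,\qquad\frac wT\lesssim|\eta|\lesssim T.\tag{B3}
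$$

Fix $L\ge3$ with $(L/2)^\epsilon>K^2$. At $T=L\delta$ we have $w>K\delta^2$, so only the homogeneous core remains inside. Put $Y=w^2+w|\eta|$. Using (B3) and integrating (12) over $[2\delta,L\delta]$, we obtain

$$
Y(L\delta)\lesssim\delta^3,\qquad B(L\delta)\ge3b\,\delta^4\tag{B4}
$$

for a constant $b>0$.

### 2. Passage through the white hole

Fix $T_2>t_1$, independent of $\delta$, such that a homogeneous layer of mass $M_*$ has radius greater than $2\max(r_{\rm out},2K^2/b)$ at time $T_2$. On $[L\delta,T_2]$ make the bootstrap assumptions

$$
Y\le Z\delta^3,\qquad w>K\delta^2,\qquad B>0,
$$

with $Z$ to be chosen. For small $\delta$, both $w$ and $\eta$ are then small, and $\beta=1+O(w+|\eta|)$ throughout the stack. Moreover $\dot R>0$, by (B1) for $T\le t_1$ and by $v\gtrsim1$ afterwards.

Matter can be released only for $T>t_1$. When $\eta>0$,

$$
vs\le\beta_--1\le\beta_--w/m\lesssim w .
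$$

Hence $\dot w\gtrsim-w$ and $\dot B\gtrsim-w^3$. With (B3) and (B4) this gives

$$
w\gtrsim\delta^2(T/\delta)^\epsilon,\qquad B\ge3b\delta^4-O(Z^{3/2}\delta^{9/2})\ge2b\delta^4 .
$$

Since $w$ increases up to $t_1$, these bounds improve the last two assumptions.

In the core, $\dot v=-\frac12F_r^-c+vs/R$. Differentiating $\dot R=vc+s$ and using (16) gives

$$
\beta_-\dot\eta=\frac{\lambda s^2}{I\beta_-}+\frac12\big(F_r^-c^2-\langle F_r\rangle\big)-\frac vRsc .
$$

Here $I=w[1+O(w+|\eta|)]$, $\langle F_r\rangle=F_r^-+O(w)$ and $\dot w=-\lambda s$. The terms $\lambda\eta^2$ cancel in the derivative of $w\eta$, leaving

$$
|\dot Y|\lesssim Y+|\eta|^3,
$$

with a constant independent of $Z$. Furthermore,

$$
|\eta|^3\le Y^3/w^3\lesssim Z^3\delta^3(\delta/T)^{3\epsilon},
$$

whose integral over $[L\delta,T_2]$ is $Z^3\,o(\delta^3)$. Gronwall's inequality gives $Y\le(C_1+o(1))\delta^3$ with $C_1$ independent of $Z$. Taking $Z=2C_1$ closes the bootstrap.

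The retarded null time of the vacuum has finite derivative $1/(\beta_++\dot R)$ along the shell. So the shell crosses both white-hole horizons. At $T_2$ it has

$$
R>\max(r_{\rm out},2K^2/b),\qquad\beta_+>0,\qquad m=O(\delta^{3/2}),\qquad B\ge2b\delta^4 .
$$

### 3. End of the release of matter

If $\eta(T_2)\le0$, Theorem 3(b) applies at once. Otherwise, consider the following interval on which $\eta>0$, $B>0$ and $w>K\delta^2$. There $\dot R>v$, the mass $m$ decreases, and $\beta_+>0$. Since $d\beta/d\nu\ge-1/R$,

$$
0<(c-1)+vs\le\frac m{2R}-\frac Bm .\tag{B5}
$$

With $v^2\ge M_*/R$, this gives $c-1\le s^2/2\le m^2/(8RM_*)$. Since $dB=(1-1/c)\,dm$, the total loss of $B$ is $O(m(T_2)^3)=O(\delta^{9/2})$. So $B\ge b\delta^4$.

Inequality (B5) also gives $m^2>2RB$, which has two consequences. First,

$$
w\ge m/2\ge(Rb/2)^{1/2}\delta^2 ,
$$

and this exceeds $K\delta^2$ by a fixed margin. So no atmospheric layer is released. Second, $R<m^2/2B$ is bounded, so $\dot R>v$ is bounded below. The interval therefore ends after a finite proper time, with $\eta=0$.

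In both cases Theorem 3(b) applies with $B_0\ge b\delta^4$. This proves statements 3 and 4.

Finally, by (B1) every atmospheric layer is absorbed before its crossing time, and none is released again. The core layers never cross. Hence no further SCS occurs. Uniqueness follows from Theorem 2 and the smoothness of the system of Sec. III B. ∎
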